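\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\prim}[1]{\textsf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}}

\title{The Exact Power of Bidegeneracy:\\ A Dichotomy for Conjunctive Queries on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph of bounded bidegeneracy may be dense, but it compresses to a size linear in its number $n$ of vertices and hyperedges. Bressan, Clemente, Fumagalli, Paul-Pena and Seshadhri recently used this to answer several basic queries in polylogarithmic time after near-linear preprocessing. We determine how far this phenomenon extends.

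We consider all conjunctive counting queries over the incidence relation, with existential quantifiers and weights, whose inputs are vertices (or, dually, hyperedges). We give a simple condition on the query: its pattern is $\gamma$-acyclic, and its inputs and quantified parts are attached uniformly. Every query that meets the condition can be answered in polylogarithmic time after $\tilde O(n)$ preprocessing of the compressed hypergraph. For every other query, such a data structure would detect triangles in near-linear time. A pattern is $\gamma$-acyclic exactly when it has bidegeneracy at most one, so the tractable patterns are described by the same parameter as the data.

The main tool is a closure theorem. Any function of the number of common neighbors of a tuple is again a weighted number of common neighbors, in another compressed hypergraph of linear size. It also gives all neighborhood sizes in time $2^{O(\kappa)}n\log^{O(1)}n$ for bidegeneracy $\kappa$, where the earlier bound had a factor $\log^{O(\kappa)}n$.
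\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $H=(V,E)$ be a hypergraph. We write $n=|V|+|E|$, we write $\size H$ for the number of incidences, and $E(v)$ for the set of hyperedges that contain $v$. Many of the questions asked about $H$ in data mining count the occurrences of a small pattern of incidences. Here are some examples.
\begin{itemize}\itemsep0pt
\item \prim{Superset}: given $v_1,\dots,v_t$, how many hyperedges contain all of them?
\item \prim{VertexNeigh}: given $v$, how many vertices share a hyperedge with $v$?
\item \prim{NeighINT}: given $v$ and $v'$, how many vertices share a hyperedge with each of them?
\item \prim{Biclique}: in how many ways can one choose $a$ vertices and $b$ hyperedges that are all incident?
\item \prim{Star} and \prim{Triangle}: how many triples of hyperedges have a common vertex, and how many intersect pairwise?
\end{itemize}

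Bressan, Clemente, Fumagalli, Paul-Pena and Seshadhri~\cite{B26} asked for natural hypergraph classes on which such questions take polylogarithmic time after near-linear preprocessing. They proposed the classes of bounded \emph{bidegeneracy}, which include all graphs, all hypergraphs of bounded rank or degree, and many dense hypergraphs. They solved \prim{Superset}, Boolean combinations of it, and \prim{VertexNeigh}, each by a reduction to a geometric problem. They also showed that \prim{NeighINT} is conditionally hard.

These queries look alike, and it was not known what separates the easy ones from the hard one. Exactly which queries does bounded bidegeneracy make tractable?

\subsection{Results}

\paragraph{The setting.}
A hypergraph is \emph{$\kappa$-bidegenerate} if every nonempty submatrix of its incidence matrix with distinct rows and distinct columns has a row or a column with at most $\kappa$ ones~\cite{B26}. Such a hypergraph can be dismantled by merging twins and by deleting vertices or hyperedges with at most $\kappa$ incidences. The record of this process determines $H$. We call it a \emph{script of width $\kappa$} (Definition~\ref{def:script}). It has size $O(\kappa n)$, even when $\size H$ is of order $n^2$, and it can be computed in time $O(\size H\log^{1.5}\size H)$~\cite{B26}. Our algorithms read only the script.

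\begin{definition}\label{def:query}
A \emph{query} $Q$ is a bipartite graph $F$, its \emph{pattern}. The nodes on one side of $F$ are vertex variables, and those on the other side are hyperedge variables. The variables are partitioned into \emph{inputs} $P$, \emph{outputs} $O$ and \emph{quantified} variables $Z$. All inputs lie on the same side.

The data consist of $H$ and a weight function $w_x$ for each $x\in O\cup Z$. Weights are $O(\log n)$-bit integers for $x\in O$ and lie in $\{0,1\}$ for $x\in Z$. A \emph{match} assigns vertices and hyperedges to the variables so that adjacent variables are incident and every quantified variable has weight $1$. Given values $p$ for the inputs, the answer is
\[
Q(p)=\sum_{o}\ \prod_{x\in O}w_x(o_x),
\]
where $o$ ranges over the assignments to $O$ such that $(p,o)$ extends to a match.
\end{definition}

Thus $Q$ is a conjunctive query, and with unit weights $Q(p)$ is its number of distinct answers. If $O$ is empty, $Q$ is a decision query. Every primitive in~\cite{B26} takes its inputs from one side.

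\paragraph{The criterion.}
The \emph{domino} is a $6$-cycle with one chord joining opposite nodes. A bipartite graph is \emph{$\gamma$-acyclic} if it has no induced domino and no induced cycle of length at least $6$. These are the incidence graphs of Fagin's $\gamma$-acyclic hypergraphs~\cite{Fa83,ADM86}. By a theorem of Bandelt and Mulder (Theorem~\ref{thm:BM}), they are also the incidence graphs of the $1$-bidegenerate hypergraphs.

For a set $C$ of variables, let $N(C)$ be the set of variables outside $C$ with a neighbor in $C$. We say that $C$ is \emph{uniformly attached} if all variables of $N(C)$ have the same neighbors in $C$.

\begin{definition}\label{def:adm}
A query is \emph{admissible} if the following conditions hold.
\begin{enumerate}\itemsep0pt
\item[(A1)] Every connected component $K$ of $F-P$ is uniformly attached.
\item[(A2)] For every such $K$, the graph $F[K\cup N(K)]$ is $\gamma$-acyclic.
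\item[(A3)] Every connected component of $F[Z]$ is uniformly attached.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:upper}
For every admissible query $Q$ there are a constant $c$, a computable function $f$, and a deterministic algorithm with the following guarantees. Given a script of width $\kappa$ for $H$ and the weights:
\begin{itemize}\itemsep0pt
\item Preprocessing takes time $f(\kappa)\,n\log^c n$.
\item Afterwards, $Q(p)$ is computed for any $p$ in time $f(\kappa)\log^c n$.
\end{itemize}
If $Q$ has no quantified variables, then $f$ is a polynomial.
\end{theorem}

The exponent $c$ does not depend on $\kappa$. If $H$ is given explicitly, the time to compute the script is added to the preprocessing.

\paragraph{Lower bounds.}
Every other query is as hard as finding a triangle. To \emph{duplicate} a variable is to add another variable with the same role and the same neighbors.

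\begin{theorem}\label{thm:lower}
Let $Q$ be a query that is not admissible, and let $\varepsilon>0$.
\begin{enumerate}\itemsep0pt
\item[(a)] Suppose that on scripts of width $|V(F)|+2$ the query $Q$ can be answered in time $O(n^{\varepsilon})$ after $O(n^{1+\varepsilon})$ preprocessing. Then a triangle in a graph with $m$ edges can be detected in time $O(m^{1+\varepsilon})$.
\item[(b)] There is a variable $h$ with the following property. For $r\ge1$, let $Q_r$ be $Q$ with $h$ duplicated into $r$ copies. Suppose that on $(|V(F)|+r+2)$-bidegenerate hypergraphs $Q_r$ can be answered in time $O(\size H^{\varepsilon})$ after $O(\size H^{1+\varepsilon})$ preprocessing. Then a triangle can be detected in time $O(m^{(1+1/r)(1+\varepsilon)})$.
\end{enumerate}
\end{theorem}

The Triangle Conjecture~\cite{AV14} says that for some $\delta>0$ triangles cannot be detected in time $O(m^{1+\delta})$. Under it, Theorems~\ref{thm:upper} and~\ref{thm:lower}(a) form a dichotomy: \emph{a query has near-linear preprocessing and polylogarithmic query time on compressed hypergraphs of bounded bidegeneracy if and only if it is admissible.}

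Part (b) covers algorithms that may spend time near-linear in $\size H$. Duplication preserves admissibility, because the domino and the long cycles contain no twins. So in that more generous model, the admissible queries form the largest tractable class closed under duplication. Table~\ref{tab:ex} gives examples.

\begin{table}[ht]\centering
\begin{tabular}{lll}\toprule
Query & Pattern & Verdict\\\midrule
\prim{Superset} & a star with inputs as leaves & admissible\\
\prim{VertexNeigh} & $\underline v-[e]-u$ & admissible\\
\prim{Biclique} & $K_{a,b}$ & admissible\\
\prim{Star} & a star with quantified center & admissible\\
two-step walks between neighbors & $\underline v-[e]-u-[e']-u'$ & admissible\\
\prim{NeighINT} & $\underline v-[e]-u-[e']-\underline{v'}$ & violates (A1)\\
\prim{Triangle} & a $6$-cycle & violates (A2)\\
hyperedges meeting a neighborhood & $\underline v-[e]-[u]-e'$ & violates (A3)\\\bottomrule
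\end{tabular}
\caption{Inputs are underlined and quantified variables are in brackets.}\label{tab:ex}
\end{table}

\paragraph{Further applications.}
The method improves two counting bounds of~\cite{B26}. The proofs are in Section~\ref{sec:cons}.

\head{Neighborhoods.} We compute all neighborhood sizes in total time $2^{O(\kappa)}n\log^{O(1)}n$. The earlier bounds were $\size H\log^{O(\kappa)}\size H$ for preprocessing and $(\kappa\log\size H)^{O(\kappa)}$ per query. An exponential dependence on $\kappa$ is necessary under the Orthogonal Vectors Conjecture~\cite[Theorem~1.5]{B26}. In the same time we can count, for any $s$ and every $v$, the vertices that share at least $s$ hyperedges with $v$.

\head{Long formulas.} For constant $\kappa$, we count the hyperedges satisfying any Boolean formula $\varphi$ on vertices in time polynomial in $|\varphi|$ and $\log n$. The earlier bound was exponential in $|\varphi|$.

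\paragraph{What is not covered.}
We treat counting and decision, whereas~\cite{B26} also samples and lists the answers of its primitives. We do not classify queries with inputs on both sides. When time is measured against $\size H$, we do not classify each query individually: part (b) does so only up to duplication.

\subsection{Related work}

The closest earlier dichotomy concerns graphs of bounded degeneracy. Following work of Chiba and Nishizeki~\cite{CN85} and Bressan~\cite{Br21}, it was shown in~\cite{BPS21,BGLSS22} that, under the Triangle Conjecture, homomorphisms from $F$ can be counted in near-linear time exactly when $F$ has no induced cycle of length at least $6$. For bipartite $F$ this is $\beta$-acyclicity. Our reduction for long cycles is the standard one from that line of work. Degenerate graphs have scripts without merges. Theorem~\ref{thm:lower}(a) shows that merges move the boundary from $\beta$-acyclicity to $\gamma$-acyclicity, and that the domino is the one new obstruction. Paul-Pena and Seshadhri~\cite{PS26} count subhypergraphs under other notions of hypergraph degeneracy.

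On unrestricted databases, the effect of quantifiers on conjunctive queries is described by free-connex acyclicity~\cite{BDG07} and quantified star size~\cite{DM15}. Condition (A3) plays the corresponding role here. It allows \prim{VertexNeigh}, which is not free-connex. All first-order queries can be handled on classes of bounded expansion~\cite{DKT13,To20} and, given a contraction sequence, on classes of bounded twin-width~\cite{BKTW22}. Neither framework contains the incidence graphs of all graphs. Eliminating the pendant and twin variables of a $\gamma$-acyclic query one at a time is a known strategy, used for example in symmetric model counting~\cite{BVGS15}. What is new here is the lemma that makes a twin step possible on compressed data.

The peeling process and the use of box stabbing in Lemma~\ref{lem:sums} come from~\cite{B26}. The recent refutation of the 3SUM and APSP hypotheses~\cite{AV26} gives small polynomial savings for lopsided triangle problems. It does not give near-linear triangle detection, which is all that our lower bounds assume to be impossible.

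\subsection{Main ideas}

\head{Shrinking the pattern.} We give each variable its own copy of $V$ or $E$ and remove variables one at a time. A pendant variable is absorbed into the weights of its neighbor. The difficult case is a pair of twin variables $x_1,x_2$ with neighborhood $Y$. For values $\by$ of $Y$, let $J_1(\by)$ and $J_2(\by)$ be the weights of the common neighbors of $\by$ in the two copies. Summing out $x_1$ and $x_2$ leaves the factor $J_1(\by)J_2(\by)$. One new variable ranging over pairs would reproduce this factor, but there are quadratically many pairs. Removing a quantifier raises the same problem for the indicator of $J(\by)>0$.

\head{The replacement lemma.} We show that \emph{any} function $\Psi(J(\by))$ is the weight of the common neighbors of $\by$ in a new set of only linearly many elements, with signed weights. The new elements come with a script of bounded width, so the step can be repeated.

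Fix $\by$ and run the script until the first entry of $\by$ is deleted. Before that moment, $J(\by)$ loses the contributions of deleted classes one by one. Each resulting change in $\Psi(J(\by))$ is constant on a product of classes, and one new element can pay for it. At that moment, the remaining common neighbors lie in at most $\kappa$ classes. M\"obius inversion then writes the remaining value as a sum over subsets of these classes. We represent each subset by a \emph{token}. When classes merge, tokens merge too, and this keeps the width bounded.

\head{Why the domino is hard.} A chord can be disabled by joining two sets completely. In a degenerate graph this is impossible. In a bidegenerate one it costs nothing, provided that one of the two sets has become a set of twins before the other is deleted. Disabling the chord of a domino leaves a $6$-cycle, which encodes triangles.

\subsection{Manuscript organization}
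Section~\ref{sec:scripts} introduces scripts, and Section~\ref{sec:replace} proves the replacement lemma. Section~\ref{sec:answer} proves Theorem~\ref{thm:upper}. Section~\ref{sec:cons} gives the two applications, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lower}.

\section{Bidegeneracy and scripts}\label{sec:scripts}

We work on a word RAM. The pattern is fixed, and constants in $O(\cdot)$ may depend on it. We assume $\kappa\ge1$.

\begin{definition}\label{def:script}
Let $F$ be a graph. An \emph{$F$-script} consists of disjoint finite \emph{parts} $G_x$, one for each $x\in V(F)$, and a sequence of steps. The members of the parts are called \emph{elements}. The steps act on \emph{classes} of elements, and initially each element is a class by itself.
\begin{itemize}\itemsep0pt
\item A \emph{merge} replaces two classes of the same part by their union.
\item A \emph{deletion} removes a class $A\subseteq G_x$ and records a \emph{list} $\Lambda(A)$. The list consists of classes that are still present and lie in parts $G_y$ with $xy\in E(F)$.
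\end{itemize}
No class remains after the last step. The \emph{size} of the script is the number of elements, and its \emph{width} is the length of the longest list. Let $t(u)$ be the index of the step that deletes the class of $u$. Elements $u,v$ with $t(u)<t(v)$ are \emph{adjacent} if the list recorded at step $t(u)$ has a class containing $v$.
\end{definition}

Every sequence of this form defines a graph. To construct a graph we therefore only need to write down a script; there is no consistency condition to check.

\begin{observation}\label{obs:twins}
Two elements that are in the same class at some moment have the same neighbors among the elements present at that moment.
\end{observation}
\begin{proof}
Let $u,u'$ be in one class and let $v$ be present. Then $t(u)=t(u')$. Both adjacencies are decided at step $\min(t(u),t(v))$, when $u$ and $u'$ are still in one class.
\end{proof}

Hence two classes that are present at the same time are either completely adjacent or not adjacent at all. A \emph{script for $H$} is a script with the two parts $V$ and $E$ that defines the incidence graph of $H$.

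\begin{lemma}\label{lem:equiv}
A hypergraph is $\kappa$-bidegenerate if and only if it has a script of width at most $\kappa$.
\end{lemma}
\begin{proof}
Suppose $H$ is $\kappa$-bidegenerate. Merge two twin classes if there are any, and otherwise delete a class with at most $\kappa$ adjacent classes, listing them. The present classes always form a submatrix of $H$, so one of the two moves is available. This is Algorithm~1 of~\cite{B26}, which runs in time $O(\size H\log^{1.5}\size H)$.

Conversely, take a script and a nonempty submatrix with distinct rows and distinct columns. Consider the first step that deletes one of its rows or columns. By Observation~\ref{obs:twins}, all its rows and columns lie in different classes just before that step. So the deleted row or column has at most $\kappa$ ones in the submatrix.
\end{proof}

Given a pattern $F$ and a script for $H$, we obtain an $F$-script as follows. Let $G_x$ be a copy of $V$ or of $E$, according to the side of $x$. Perform each step once for every variable on the appropriate side. When a class of $G_x$ is deleted, list the copies of its listed classes in all parts $G_y$ with $xy\in E(F)$. The result has size $O(n)$ and width $O(\kappa)$, and between adjacent parts it defines the incidence graph of $H$.

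\subsection{Sums over common neighbors}

From now on elements carry integer weights $w$, and $w(A)$ is the total weight of a class $A$. Let $x$ be a variable whose neighborhood $Y$ in $F$ is nonempty. For a tuple $\by\in\prod_{y\in Y}G_y$, let $t(\by)$ be the least deletion time of its entries. Define
\[
J^\tau_x(\by)=\sum\bigl\{w(v): v\in G_x,\ t(v)\ge\tau,\ v\text{ is adjacent to all entries of }\by\bigr\},
\qquad J_x=J^1_x .
\]
By Observation~\ref{obs:twins}, for $\tau\le t(\by)$ the value $J^\tau_x(\by)$ depends only on the classes that contain the entries of $\by$ just before step $\tau$.

\begin{lemma}\label{lem:sums}
Consider a script of size $N$ and width $\kappa$. After preprocessing in time $O(\kappa^{|Y|}N\log^{|Y|+1}(\kappa N))$, adjacency can be tested in time $O(\kappa)$, and $J^\tau_x(\by)$ can be computed for any $\tau\le t(\by)$ in time $O(\kappa^2+\log^{|Y|+1}(\kappa N))$.
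\end{lemma}
\begin{proof}
Order each part by a traversal of its merge forest, so that every class is an interval. To test two elements, scan the list of the one that is deleted first.

We split the sum according to $t(v)$. Suppose a class $A\subseteq G_x$ is deleted at step $s$. For each way of choosing one class of $\Lambda(A)$ in every part $G_y$, $y\in Y$, form the product of these intervals and of $[1,s]$. Give this box the weight $w(A)$. The boxes of one step are disjoint. One of them contains $(\by,\tau)$ exactly when $\tau\le s<t(\by)$ and $A$ is adjacent to all entries of $\by$. So the terms with $t(v)<t(\by)$ sum to the total weight of the boxes containing $(\by,\tau)$. There are at most $\kappa^{|Y|}N$ boxes, and a $(|Y|+1)$-dimensional segment tree~\cite{BCKO08} returns this total within the stated bounds.

Every common neighbor with $t(v)>t(\by)$ lies in a class listed at step $t(\by)$. For each of these at most $\kappa$ classes, test one member against all entries of $\by$. If it passes, add the weight of the class. This is correct by Observation~\ref{obs:twins}.
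\end{proof}

\section{The replacement lemma}\label{sec:replace}

\begin{lemma}[Replacement]\label{lem:replace}
Let $x_1,\dots,x_k$, with $k\le2$, be variables of $F$ with the same nonempty neighborhood $Y$. Let $\Psi:\ZZ^k\to\ZZ$ satisfy $\Psi(0)=0$. Let $F'$ be obtained from $F$ by replacing $x_1,\dots,x_k$ with one variable $z$ adjacent to $Y$.

Given a weighted $F$-script of size $N$ and width $\kappa$, one can compute a weighted $F'$-script in which the other parts, their weights and the adjacencies among them are unchanged, and in which
\begin{equation}\label{eq:goal}
J_z(\by)=\Psi\bigl(J_{x_1}(\by),\dots,J_{x_k}(\by)\bigr)\qquad\text{for all }\by\in\textstyle\prod_{y\in Y}G_y .
\end{equation}
Put $\beta=\kappa^2$ if $\Psi(a,b)=ab$, and $\beta=2^\kappa$ otherwise. The new script has size at most $N(1+\beta+\kappa^{|Y|})$ and width at most $\kappa+\beta+|Y|$. The construction takes $\beta^{O(1)}N\log^{O(1)}N$ operations and evaluations of $\Psi$.
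\end{lemma}

Call the classes of $G_{x_1},\dots,G_{x_k}$ \emph{$X$-classes}, and those of the parts $G_y$, $y\in Y$, \emph{$Y$-classes}. Regard the weight of an element of $G_{x_i}$ as a vector in $\ZZ^k$ supported on coordinate $i$, and put $J^\tau=(J^\tau_{x_1},\dots,J^\tau_{x_k})$. All times below refer to the old script.

For a set $S$ of present $X$-classes, let $w(S)=\sum_{A\in S}w(A)$ and
\[
c(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,\Psi(w(S')).
\]
Then $c(\emptyset)=0$, and M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\Psi(w(S))=\sum_{\emptyset\ne S'\subseteq S}c(S').
\end{equation}
If $\Psi(a,b)=ab$, then $\Psi(w(S))$ is a quadratic polynomial in the indicator vector of $S$,  and so $c(S)=0$ for $|S|>2$. Call a nonempty set $S$ \emph{relevant} if $|S|\le2$ in this case, and always in the general case. A set of $\kappa$ classes has at most $\beta$ relevant subsets.

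\subsection{The algorithm}

We read the old script step by step and write the new one. The elements of $G_z$ are generated along the way. Formally, each of them exists from the start, as a class that appears in no step until we generate it.

We maintain a collection of classes of $G_z$ called \emph{tokens}. Each token is labeled by a relevant set of present $X$-classes, and different tokens have different labels. Initially there are no tokens. Three kinds of steps need attention, and all other steps are copied.

\head{(1) Two $X$-classes $A,B$ are merged.} Replace $A$ and $B$ by $A\cup B$ in all labels. Merge the tokens whose labels have become equal.

\head{(2) A $Y$-class $U$ is deleted.} Let $\Lambda$ be the set of $X$-classes in its list. For each relevant $S\subseteq\Lambda$, generate one element and merge it into the token labeled $S$. If there is no such token, the element becomes that token. Choose the weight of the element so that the token has total weight $c(S)$. Then delete $U$, listing these tokens in place of $\Lambda$.

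\head{(3) An $X$-class $A$ is deleted at step $\tau$.} Its list $\Lambda(A)$ consists of $Y$-classes. Delete each token $T$ whose label contains $A$, with the list
\[
\Lambda(T)=\{U\in\Lambda(A): U\text{ is adjacent to every class in the label of }T\}.
\]
Next, consider each tuple $\bU$ made of one class of $\Lambda(A)$ from every part $G_y$, $y\in Y$. Generate one element and delete it at once, with the entries of $\bU$ as its list. Its weight is
\begin{equation}\label{eq:box}
\Psi(J^\tau(\bU))-\Psi(J^{\tau+1}(\bU))-\sum_{T}w(T).
\end{equation}
The sum runs over the tokens deleted in this step whose lists contain all entries of $\bU$. The values $J^\tau(\bU)$ and $J^{\tau+1}(\bU)$ are evaluated at arbitrary members of the classes of $\bU$. They are well defined because step $\tau$ changes no $Y$-class.

\medskip
Every $X$-class is eventually merged or deleted, so no token survives. The result is therefore an $F'$-script. The steps and list entries that concern only the other parts are unchanged, and so are the adjacencies among those parts.

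\subsection{Correctness}

\begin{lemma}\label{lem:token}
Let $T$ be a token and $U$ a $Y$-class that are present at the same time. Then $T$ is adjacent to $U$ in the new script if and only if every class in the label of $T$ is adjacent to $U$ in the old script.
\end{lemma}
\begin{proof}
Follow the classes containing $T$ and $U$ until one of them is deleted. By Observation~\ref{obs:twins}, merges do not change the truth of either side of the equivalence. If $U$ goes first, rule (2) lists the token exactly when its label is contained in $\Lambda$. This says that all classes of the label are adjacent to $U$. If the token goes first, the claim is the definition of $\Lambda(T)$, since $\Lambda(A)$ contains precisely the present $Y$-classes adjacent to $A$.
\end{proof}

We now prove~\eqref{eq:goal}. Fix $\by$ and let $\tau_0=t(\by)$. We split the common neighbors of $\by$ in $G_z$ according to when they are deleted.

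\head{Before step $\tau_0$.} Elements of $G_z$ are deleted only by rule (3). Consider a step $\tau<\tau_0$ that deletes an $X$-class $A$, and let $\bU$ be the tuple of classes containing $\by$ at that time.

Suppose some entry of $\bU$ is not in $\Lambda(A)$. Then none of the elements deleted by the rule is adjacent to all of $\by$, and $J^\tau(\by)=J^{\tau+1}(\by)$. Suppose instead that all entries are in $\Lambda(A)$. Then the deleted common neighbors of $\by$ are the tokens summed in~\eqref{eq:box} and the one element generated for $\bU$. In both cases their total weight is $\Psi(J^\tau(\by))-\Psi(J^{\tau+1}(\by))$.

Steps of other kinds do not change $J^\tau(\by)$. So the sum over $\tau<\tau_0$ telescopes to
\[
\Psi(J^1(\by))-\Psi(J^{\tau_0}(\by)).
\]

\head{After step $\tau_0$.} Step $\tau_0$ deletes a $Y$-class containing an entry of $\by$. Let $\Lambda$ be the set of $X$-classes in its list, and let $\Lambda^*\subseteq\Lambda$ consist of those adjacent to all entries of $\by$. Then $J^{\tau_0}(\by)=w(\Lambda^*)$.

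A common neighbor of $\by$ that is deleted later must lie in a token listed by rule (2) at this step. The listed token with label $S$ has weight $c(S)$. By Lemma~\ref{lem:token}, it is adjacent to all entries of $\by$ exactly when $S\subseteq\Lambda^*$. By~\eqref{eq:mobius}, the total weight is $\Psi(w(\Lambda^*))=\Psi(J^{\tau_0}(\by))$.

\medskip
The two contributions add up to $\Psi(J^1(\by))$, which proves~\eqref{eq:goal}.

\subsection{Running time}

The old script has at most $N$ deletions. Each generates at most $\beta$ elements under rule (2), or at most $\kappa^{|Y|}$ under rule (3). The list of a $Y$-class grows by at most $\beta$, the list of a token has length at most $\kappa$, and the other new lists have length $|Y|$. This gives the bounds on size and width.

Store the tokens in a search tree keyed by label, and keep for each $X$-class the set of tokens whose labels contain it. Rule (2) takes $\beta^{O(1)}\log N$ operations. In rule (3), adjacencies and the values $J^\tau$ come from Lemma~\ref{lem:sums}. Each token is deleted only once, so this rule is within the budget as well.

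In rule (1), let $A\cup B$ keep the name of the class with more elements, and relabel only the tokens that contain the smaller one. Charge the relabeling of a token to any one of its elements. That element was generated with a label of at most $\kappa$ classes, and the class now containing one of them has just at least doubled in size. So each element is charged at most $\kappa\log_2N$ times. This completes the proof of Lemma~\ref{lem:replace}. \qed

\medskip
For Theorem~\ref{thm:upper} we use only $\Psi(a,b)=ab$ and the indicator of $a>0$. In both cases the new weights are bounded by a polynomial in the old weights and in the size of the new script. For a fixed pattern, their length thus exceeds $O(\log n)$ bits only by a term that depends on $\kappa$, and by $O(\log\kappa)$ if only products are used.

\section{Answering admissible queries}\label{sec:answer}

We use the following characterization. It is the bipartite case of the structure theorem for distance-hereditary graphs.

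\begin{theorem}[Bandelt and Mulder~\cite{BM86}]\label{thm:BM}
A bipartite graph is $\gamma$-acyclic if and only if each of its nonempty induced subgraphs has a node of degree at most $1$ or two nodes with the same neighborhood.
\end{theorem}

\begin{lemma}\label{lem:root}
Let $F$ be a connected $\gamma$-acyclic graph with at least two nodes, and let $b$ be a node. Then $F$ has a node other than $b$ of degree $1$, or two nodes other than $b$ with the same neighborhood.
\end{lemma}
\begin{proof}
Glue two copies of $F$ at $b$. The forbidden subgraphs are $2$-connected, so the result is $\gamma$-acyclic, and Theorem~\ref{thm:BM} applies to it. Only $b$ has neighbors other than $b$ in both copies. So $b$ has degree at least $2$ and has no twin. Two twins in different copies have the neighborhood $\{b\}$, and hence degree $1$. In every case we obtain the required nodes in one copy.
\end{proof}

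Let $C$ be a set of variables. For an assignment $\by$ to $N(C)$, define
\[
W_C(\by)=\sum_{\phi}\ \prod_{x\in C}w(\phi(x)),
\]
where $\phi$ ranges over the assignments $x\mapsto\phi(x)\in G_x$, $x\in C$, that together with $\by$ respect all edges of $F$ with an endpoint in $C$.

\begin{lemma}[Collapse]\label{lem:collapse}
Let $C$ be connected and uniformly attached, let $b\in N(C)$, and suppose that $F[C\cup\{b\}]$ is $\gamma$-acyclic. Given a weighted $F$-script of size $N$ and width $\kappa$, we can replace $C$ by one variable $z$ adjacent to $N(C)$ so that $J_z=W_C$. The other parts, their weights and the adjacencies among them are unchanged. The new script has size $\kappa^{O(1)}N$ and width $(2\kappa)^{O(1)}$, and it is computed in time $\kappa^{O(1)}N\log^{O(1)}N$.
\end{lemma}
\begin{proof}
If $C=\{x\}$, then $W_C=J_x$ already. Otherwise apply Lemma~\ref{lem:root} to $F[C\cup\{b\}]$ and $b$. Since $C$ is uniformly attached, a variable of $C$ is adjacent to $b$ exactly when it is adjacent to all of $N(C)$. There are two cases.

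\head{A variable $x\in C$ has degree $1$.} As $C$ is connected, the neighbor $y$ of $x$ is in $C$. So $x$ is not adjacent to $b$, and $y$ is its only neighbor in $F$. Multiply the weight of each $u\in G_y$ by $J_x(u)$, using Lemma~\ref{lem:sums}. Then erase the part $G_x$ from the script. This does not change $W_C$.

\head{Two variables $x_1,x_2\in C$ have the same neighborhood.} They then have the same neighborhood $Y$ in $F$, and $Y$ is nonempty. Once all other variables are assigned, the sum over $x_1$ and $x_2$ equals $J_{x_1}J_{x_2}$ evaluated on $Y$. Apply Lemma~\ref{lem:replace} with $\Psi(a,b)=ab$. This does not change $W_C$ either.

\medskip
In both cases the new pattern is isomorphic to $F$ minus one variable of $C$. The smaller set $C$ is still connected and uniformly attached, and it has the same $N(C)$. We repeat at most $|C|-1$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
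The answer is the product of the answers for the components of $F-P$. So we may assume that $K=F-P$ is connected and that $P=N(K)$. Then $F$ is $\gamma$-acyclic by (A2). If $K$ contains no output, we treat all its variables as outputs with their $0/1$ weights and test whether the count is positive. So we may also assume that $O\neq\emptyset$. Every component $C$ of $F[Z]$ then has $N(C)\ne\emptyset$, and $N(C)$ consists of inputs and outputs. Build the $F$-script of Section~\ref{sec:scripts}.

\head{Removing the quantifiers.} Let $C$ be a component of $F[Z]$. Its weights are in $\{0,1\}$, so $W_C(\by)$ is the number of ways to extend $\by$ to $C$. By (A3), Lemma~\ref{lem:collapse} replaces $C$ with a variable $z$ such that $J_z=W_C$. Now apply Lemma~\ref{lem:replace} to $z$ alone, with $\Psi(a)=1$ for $a>0$ and $\Psi(a)=0$ otherwise. We obtain a variable $z'$ such that $J_{z'}(\by)$ is $1$ if $\by$ extends to $C$, and $0$ if it does not.

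Do this for every component. Different components are not adjacent, so an assignment to the inputs and outputs extends to a match exactly when it respects the edges among those variables and extends to each component. Hence $Q(p)=W_{K'}(p)$, where $K'$ consists of the outputs and the new variables.

The new pattern is isomorphic to an induced subgraph of $F$: from each $C$, keep one variable adjacent to $N(C)$. So it is $\gamma$-acyclic. The set $K'$ is connected. It is uniformly attached, because the inputs had identical neighborhoods by (A1) and still do.

\head{Summing.} If $P\ne\emptyset$, Lemma~\ref{lem:collapse} replaces $K'$ by a variable $z$ with $Q(p)=J_z(p)$. Lemma~\ref{lem:sums} then provides the data structure.

If $P=\emptyset$, choose any $b\in K'$. Each component of $K'-b$ has the single neighbor $b$, so it is uniformly attached. Collapse these components to variables $z_1,\dots,z_l$. The answer is $\sum_{u\in G_b}w(u)\prod_iJ_{z_i}(u)$, which we compute with Lemma~\ref{lem:sums}.

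\head{Running time.} We perform a constant number of replacements. Each multiplies the size by a function of the current width, and the new width is a function of the current width. The dimension in Lemma~\ref{lem:sums} never exceeds $|V(F)|$. This gives the bounds of the theorem. Without quantifiers only Lemma~\ref{lem:collapse} is used, so $f$ is a polynomial.
\end{proof}

\section{Two consequences}\label{sec:cons}

Both results assume that a script of width $\kappa$ for $H$ is given.

\begin{corollary}\label{cor:neigh}
Let $\Psi:\ZZ\to\ZZ$ satisfy $\Psi(0)=0$, have $O(\log n)$-bit values on $\{0,\dots,n\}$, and be computable there in polylogarithmic time. Let $w$ be a weighting of $V$. The sums $\sum_{u\in V}w(u)\,\Psi(|E(u)\cap E(v)|)$ can be computed for all $v\in V$ in total time $2^{O(\kappa)}\,n\log^{O(1)}n$.
\end{corollary}
\begin{proof}
Take the pattern $v-e-u$ with unit weights on $G_e$, so that $J_e(v,u)=|E(u)\cap E(v)|$. Apply Lemma~\ref{lem:replace} to $e$; it evaluates $\Psi$ only on $\{0,\dots,n\}$. This yields a variable $z$ and a script of size $2^{O(\kappa)}n$ and width $2^{O(\kappa)}$. Absorb the pendant variable $u$ into $z$, and evaluate $J_z(v)$ for all $v$ by Lemma~\ref{lem:sums}.
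\end{proof}

Taking $\Psi$ to be the indicator of $a\ge1$ gives \prim{VertexNeigh}. The indicator of $a\ge s$ gives its thresholded version.

\begin{corollary}\label{cor:formula}
After preprocessing in time $(\kappa\log n)^{O(\kappa)}n$, the number of hyperedges that satisfy a given Boolean formula $\varphi$ in the variables ``$v\in e$'' can be computed in time $(\kappa|\varphi|\log n)^{O(\kappa)}$.
\end{corollary}
\begin{proof}
Build segment trees as in Lemma~\ref{lem:sums} for \prim{Superset} with up to $\kappa+2$ inputs. The hyperedges shatter no set of $\kappa+2$ vertices. Otherwise the complement of the identity matrix of order $\kappa+2$ would be a submatrix, and its rows and columns are distinct and have $\kappa+1$ ones each.

Let $v_1,\dots,v_t$ be the vertices of $\varphi$. Let $T_i\subseteq\{0,1\}^i$ be the set of traces of the hyperedges on $v_1,\dots,v_i$. The Sauer--Shelah lemma gives $|T_i|\le(t+1)^{\kappa+1}$.

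Suppose $T_i$ is known, and put $T=T_i\times\{0,1\}\supseteq T_{i+1}$. On any $\kappa+3$ coordinates, $T$ misses some pattern. The indicator polynomial of that pattern vanishes on $T$, and this expresses the monomial on those coordinates through monomials of lower degree. So the monomials of degree at most $\kappa+2$ span all functions on $T$ (this argument appears in~\cite{Sm97}).

The sum of such a monomial over all hyperedges is a \prim{Superset} query. These sums therefore determine the number of hyperedges with each trace in $T$, through a linear system of size $(t+1)^{O(\kappa)}$. Solving it gives $T_{i+1}$ with multiplicities. Finally, evaluate $\varphi$ on $T_t$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We prove Theorem~\ref{thm:lower}. Let $\Gamma$ be a graph with $m$ edges and no isolated nodes, and let $A$ be its node set. An \emph{arc} is an edge of $\Gamma$ with one of its two orientations.

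\subsection{The construction}

In each case below we find a \emph{gadget}, which is an induced subgraph of $F$. It consists of a path or a cycle and possibly some chords. All chords are incident with one variable $h$, the \emph{hub}. We give each variable of $F$ its own part, as follows.
\begin{itemize}\itemsep0pt
\item A gadget variable receives either a \emph{node part}, which is a copy of $A$, or a \emph{link part}, which is a copy of the arcs or of the edges of $\Gamma$. The hub receives a node part, and its neighbors along the path or cycle receive link parts.
\item Along the path or cycle we place \emph{sparse} incidences, specified in each case. Every element of a link part has two sparse neighbors. Every element of a node part has at most two sparse neighbors in node parts.
\item Every variable outside the gadget receives a single element.
\item For every chord, and for every edge of $F$ with an endpoint outside the gadget, the two parts are joined completely.
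\end{itemize}
This is the incidence graph of a hypergraph $H$ with $n=O(m)$. Let $w_x$ be the indicator of the part of $x$, and give each input a value in its own part. Only assignments that respect the parts contribute to the answer, and only the sparse incidences constrain them.

\begin{lemma}\label{lem:lbscript}
A script for $H$ of width at most $|V(F)|+2$ can be written down in time $O(m)$.
\end{lemma}
\begin{proof}
First delete, one element at a time, the link parts next to the hub along the path or cycle. No chord is incident with them. The hub now has no sparse neighbors left, so its elements are twins; merge them into one class. Next delete the elements of the remaining link parts, and then those of the other node parts. Finally delete the hub and the single elements. Each list contains at most two sparse neighbors, the class of the hub, and some of the single elements.
\end{proof}

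\subsection{The three obstructions}

\begin{lemma}\label{lem:path}
Let $C$ be a connected set of variables that is not uniformly attached. Then there are $b,b'\in N(C)$ and a path $b,c_1,\dots,c_k,b'$ with $k\ge2$ and all $c_i\in C$, whose only possible chords are $bc_k$ and $bb'$.
\end{lemma}
\begin{proof}
Choose $b,b'\in N(C)$ such that some variable of $C$ is adjacent to $b$ and not to $b'$. Let $c_1,\dots,c_k$ be a shortest path in $C$ from such a variable to a neighbor of $b'$. The path is induced and $k\ge2$. By minimality, no $c_i$ with $i<k$ is adjacent to $b'$. By minimality again, no $c_i$ with $1<i<k$ is adjacent to $b$.
\end{proof}

\head{Case 1: (A1) fails.} Apply Lemma~\ref{lem:path} to a component of $F-P$ that is not uniformly attached. The variables $b,b'$ are inputs, so they are on the same side and $k\ge3$. Take $h=b$.

Give node parts to $b$, to $c_2,\dots,c_{k-1}$ and to $b'$. Between consecutive parts among $c_2,\dots,c_{k-1}$, join the two copies of each node. Give $c_1$ and $c_k$ the arcs, and join each arc to its tail in the preceding part and to its head in the following part.

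With inputs $b=u$ and $b'=u'$, the answer is nonzero exactly when $u$ and $u'$ have a common neighbor in $\Gamma$. One query for each edge $uu'$ detects a triangle.

\head{Case 2: (A1) holds and (A2) fails.} Some $F[K\cup N(K)]$ contains an induced cycle $x_1,\dots,x_{2k}$ with $k\ge3$, or a domino. We write the domino as a $6$-cycle with the chord $x_1x_4$. The inputs in $N(K)$ are twins in $F[K\cup N(K)]$, and the gadget has no twins. So the gadget contains at most one input. Take $h=x_1$.

Give node parts to $x_1,x_3,x_5$, and give the arcs to all other $x_i$. Join each arc of $x_2$ and of $x_4$ to its tail in the preceding part and to its head in the following part. Between consecutive parts among $x_6,\dots,x_{2k}$, join the two copies of each arc. Join each arc of $x_6$ to its tail in $x_5$, and each arc of $x_{2k}$ to its head in $x_1$.

An assignment that respects these incidences is a triangle of $\Gamma$. We try the $O(m)$ values of the input in the gadget, if there is one. Some answer is nonzero exactly when $\Gamma$ has a triangle.

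\head{Case 3: (A1) holds and (A3) fails.} Apply Lemma~\ref{lem:path} to a component $C$ of $F[Z]$ that is not uniformly attached. The variables $b,b'$ are inputs or outputs. They have different neighbors in $C$, so by (A1) they are not both inputs. Take $h=b$.

Give node parts to $b$ and to $c_2,\dots,c_k$, and join the two copies of each node between consecutive parts among $c_2,\dots,c_k$. Give $c_1$ the arcs, each joined to its tail in $b$ and to its head in $c_2$. Give $b'$ the edges of $\Gamma$, each joined to its two endpoints in $c_k$.

The values $b=u$ and $b'=vv'$ extend to a match exactly when $u\in N_\Gamma(v)\cup N_\Gamma(v')$. All other inputs and outputs have one possible value. If $b$ or $b'$ is an input, we add up the answers over its $O(m)$ values; otherwise we take the single answer. In either case we obtain
\[
\sum_{vv'\in E(\Gamma)}|N_\Gamma(v)\cup N_\Gamma(v')|
=\sum_{vv'\in E(\Gamma)}(\deg v+\deg v')\;-\;3\cdot\#\{\text{triangles of }\Gamma\},
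\]
which gives the number of triangles.

\subsection{Proof of Theorem~\ref{thm:lower}}

In each case we build a script with $n=O(m)$ and ask $O(m)$ queries. This proves (a).

For (b), observe that $H$ has $O(m)$ incidences apart from those on the chords, and that every chord is incident with the hub. Duplicate the hub into $r$ copies. Let $q=\lceil|A|^{1/r}\rceil$, and encode each node of $\Gamma$ by $r$ digits in base $q$. Give each copy of the hub a part with $q$ elements, one for each digit. An arc that was joined to the node $u$ in the hub is now joined to the $r$ digits of $u$, one in each copy. Chords are again joined completely.

In any match the $r$ digits encode a node of $\Gamma$, since they are adjacent to a common arc. So the three reductions work as before; when the hub is an input, we query it on the encodings of nodes. The script of Lemma~\ref{lem:lbscript}, with each copy of the hub merged separately, has width at most $|V(F)|+r+2$. By Lemma~\ref{lem:equiv} this bounds the bidegeneracy. The chords now contribute $O(mq)$ incidences, so $\size H=O(m^{1+1/r})$, and $H$ can be written down in that time. Preprocessing and $O(m)$ queries then take time $O(m^{(1+1/r)(1+\varepsilon)})$. \qed

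\end{document}
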